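\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Skein algebras modulo powers of the augmentation ideal]
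{The quotients of a Kauffman bracket skein algebra by all powers of
the augmentation ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact connected oriented surface, closed or not, and every $n$,
we construct a basis of the Kauffman bracket skein algebra modulo the $n$-th
power of its augmentation ideal. The basis is indexed by Young tableaux.
We also determine the product: in every genus, the completed skein algebra is
the completion of an explicit graded algebra built from a Weyl algebra.
As applications, the skein algebra of a closed surface injects into its
completion, and so does the Torelli group in genus at least three.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein algebra $\Sk(\Sigma)$ of a compact connected
oriented surface $\Sigma$ connects links in $\Sigma\times[0,1]$ with the
mapping class group of $\Sigma$. It has an augmentation
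$\epsilon:\Sk(\Sigma)\to\Q$, which sends $A$ to $-1$ and each knot to $-2$.
Tsuji showed that the $\ker\epsilon$-adic completion $\hS(\Sigma)$ contains
logarithms of Dehn twists \cite{T1}, and he embedded in it the framed pure
braid groups \cite{T2} and the Torelli groups of surfaces with one boundary
component \cite{T3}. The quotients $\Sk(\Sigma)/(\ker\epsilon)^n$ are also
the targets of finite type invariants of links \cite{T1}. For both purposes
one wants to know these quotients explicitly.

The main theorem of \cite{T2} does this for $n=2$ and
$\partial\Sigma\neq\emptyset$. If $x_1,\dots,x_N$ are free generators of
$\pi_1(\Sigma)$, it says that the elements
\[
1,\qquad A+1,\qquad \ang{x_i,x_j}\ \ (i\le j),\qquad
\ang{x_i,x_j,x_k}\ \ (i<j<k),
\]
recalled in section \ref{sec_review}, form a basis of
$\Sk(\Sigma)/(\ker\epsilon)^2$. The same paper refines the powers of
$\ker\epsilon$ to a filtration with $F^{2n}\Sk(\Sigma)=(\ker\epsilon)^n$.

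In this paper, we remove both restrictions. Put $h=A^{-1}-A$. Consider the
semistandard tableaux $T$ with entries in $\{1,\dots,N\}$ and of shape
$(\lambda_1,\lambda_2,\lambda_3)$, where
$\lambda_1\equiv\lambda_2\equiv\lambda_3 \pmod 2$. If $\Sigma$ is closed of
genus $g$, we take $N=2g$ and require the entries of the $r$-th row to be at
least $2r-1$. To each such $T$ we attach an explicit polynomial $\ang{T}$ in
the elements $\ang{x_i,x_j}$ and $\ang{x_i,x_j,x_k}$. We prove in Theorem
\ref{thm_basis} that
\[
\mathcal{B}_n=\{h^k\ang{T}\mid k\ge0,\ 2k+|T|<n\}
\]
is a basis of $\Sk(\Sigma)/F^n\Sk(\Sigma)$ for every $n$ and every $\Sigma$.
Here $|T|$ is the number of boxes. Thus $\mathcal{B}_{2n}$ is a basis of
$\Sk(\Sigma)/(\ker\epsilon)^n$. Tsuji's basis is $\mathcal{B}_4$, up to
rescaling $h$.

We then determine these quotients as algebras. Let $\Sigma_{g,r}$ have genus
$g$ and $r$ boundary components. Let $W_g$ be the Weyl algebra of
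$\Q^{2g}\otimes\slt$ and $\cU$ the enveloping algebra of $\slt$, both made
homogeneous by means of $h$. Theorem \ref{thm_formal} gives algebra
isomorphisms
\begin{align*}
\hS(\Sigma_{g,b+1})&\simeq
\bigl((W_g\otimes\cU^{\otimes b})^{SL_2}\bigr)^{\wedge}&&(g,b\ge0),\\
\hS(\Sigma_{g,0})&\simeq
\bigl((W_g/W_g\,\mu(\slt))^{SL_2}\bigr)^{\wedge}&&(g\ge2),
\end{align*}
where $\mu$ is the quadratic moment map and $\wedge$ denotes completion by
degree. For the torus we obtain the even part of the Weyl algebra of $\Q^2$.
In particular, the completed skein algebra of every surface is formal, that is,
it is the completion of a graded algebra. The isomorphisms depend on choices.

There are two applications to closed surfaces. The map
$\Sk(\Sigma)\to\hS(\Sigma)$ is injective (Corollary \ref{cor_hausdorff}), and
in genus at least $3$ the Torelli group embeds in $\hS(\Sigma)$ (Theorem
\ref{thm_torelli}). The corresponding results of \cite{T1} and \cite{T3}
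assume that the boundary is non-empty.

Let us describe the closest earlier work. A formula for $F^4/F^5$, for
surfaces with one boundary component, is announced in \cite{T3}, and it agrees
with Corollary \ref{cor_graded}. At $A=-1$, Hatakenaka and Satoh found the
first two graded quotients of the character ring of a free group \cite{HS1},
and all of them for a free abelian group \cite{HS2}. Recently Karuo and Tsuji
\cite{KT} treated the HOMFLYPT skein algebra of a surface with non-empty
boundary. They identify its associated graded algebra with a quantized necklace
algebra, and they prove formality in genus $0$ using the Kontsevich integral.
They report formality in higher genus as work in progress. Theorem
\ref{thm_graded} below is the Kauffman bracket counterpart of their first
result. Theorem \ref{thm_formal} is the counterpart of the second, and it covers
all genera and closed surfaces. We make no claim about HOMFLYPT skein algebras.

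The form of our graded algebras is suggested by the quadratic singularities of
Goldman and Millson \cite{GM} and by the formality of the Goldman bracket
\cite{KK}, \cite{AKKN}. As in \cite{AKKN}, boundary loops have degree $2$. The
tableaux come from classical invariant theory \cite{DP}, \cite{Ki}, \cite{Be}.
The point which is not visible at $A=-1$ is the equality
\begin{equation}\label{eq_strict}
F^n\Sk(\Sigma)\cap h\Sk(\Sigma)=hF^{n-2}\Sk(\Sigma).
\end{equation}
To prove it when $\partial\Sigma\ne\emptyset$, we place $\Sigma$ in a larger
closed surface. We complete the skein algebra of that surface at an irreducible
representation which is trivial on $\Sigma$, and the result is a completed Weyl
algebra (section \ref{sec_basis}). Links outside $\Sigma$ commute with
$\Sk(\Sigma)$. They provide a semisimple Lie algebra whose centralizer is
exactly $\hS(\Sigma)$ (section \ref{sec_formal}). Closed surfaces are treated
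in section \ref{sec_closed}.

\tableofcontents

\section{Definition and Review}\label{sec_review}

All surfaces are compact, connected and oriented. We write
$\Sigma_g=\Sigma_{g,0}$, $\pi=\pi_1(\Sigma)$, $H=H_1(\Sigma;\Q)$ and $G=SL_2$.
The intersection number of $x,y\in H$ is $x\cdot y$. The commutator of two
matrices is written $e\times f=ef-fe$.

\subsection{The skein algebra and its filtration}

The algebra $\Sk(\Sigma)$ is spanned over $\Q[A^{\pm1}]$ by the framed links in
$\Sigma\times[0,1]$, subject to the Kauffman bracket relations, and its product
is given by stacking. It is free on the isotopy classes of multicurves without
trivial components \cite{Pr}. We extend scalars to the localization of
$\Q[A^{\pm1}]$ at $(A+1)$, whose maximal ideal is generated by $h=A^{-1}-A$. The
original algebra injects into the new one, and the quotients by
$(\ker\epsilon)^n$ do not change.

If $h$ is a central non-zero-divisor in an algebra which is commutative modulo
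$h$, we put
\[
[x,y]=(xy-yx)/h.
\]
This applies to $\Sk(\Sigma)$. The bracket induces a Poisson bracket
$\{\ ,\ \}$ modulo $h$, and it is preserved by all $\Q[h]$-algebra homomorphisms
between such algebras.

For each $x\in\pi$ choose a knot diagram $K_x$ representing $x$, with writhe
$w(K_x)$, and put $\ang{x}=[K_x]+2+3w(K_x)h\in\ker\epsilon$. Modulo
$(\ker\epsilon)^2$ this element does not depend on $K_x$ \cite[Lemma 3.1]{T2}.
We extend $\ang{\cdot}$ linearly to $\Q\pi$ and put
\[
\ang{x,y}=\ang{(x-1)(y-1)},\qquad \ang{x,y,z}=\ang{(x-1)(y-1)(z-1)}.
\]
Following \cite{T2}, we define ideals $F^n=F^n\Sk(\Sigma)$ by
\begin{gather*}
F^n=\Sk(\Sigma)\ \ (n\le0),\qquad F^1=F^2=\ker\epsilon,\\
F^3=(\ker\epsilon)^2+\sum_{x,y,z\in\pi}\Q\ang{x,y,z},\qquad
F^n=(\ker\epsilon)F^{n-2}\ \ (n\ge4).
\end{gather*}
We use this definition for closed surfaces too. The surjection
$\Sk(\Sigma_{g,1})\to\Sk(\Sigma_g)$ maps $F^n$ onto $F^n$.

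The reflection of $[0,1]$, combined with $A\mapsto A^{-1}$, defines an
anti-automorphism $\tau$ of $\Sk(\Sigma)$. It is the identity modulo $h$. Since
it changes the signs of both $h$ and the writhe, the independence of $K_x$ gives
\begin{equation}\label{eq_mirror}
\tau\ang{x}\equiv\ang{x}\pmod{(\ker\epsilon)^2}.
\end{equation}

\subsection{Character rings}\label{sub_character}

Let $O(\Sigma)=\Q[\Hom(\pi,G)]^G$, where $\Hom(\pi,G)$ is the representation
scheme. There is an isomorphism $\Sk(\Sigma)/h\Sk(\Sigma)\simeq O(\Sigma)$
sending $[K_x]$ to $-\tr x$ \cite{Bu}, \cite{PS1}. The induced Poisson bracket
is that of Goldman \cite{Go2}, \cite{BFK}:
\begin{equation}\label{eq_goldman}
\{\tr x,\tr y\}=\sum_{p\in x\cap y}\varepsilon_p
\bigl(\tr(x_py_p)-\tr(x_py_p^{-1})\bigr)
=2\sum_{p\in x\cap y}\varepsilon_p\tr(x_p^0y_p^0).
\end{equation}
Here the superscript $0$ denotes the traceless part, and $\varepsilon_p$ is the
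local intersection number. This formula fixes our sign convention for
$x\cdot y$.

Let $\rho_0:\pi\to SL_2(\Q)$ be absolutely irreducible, and let $\cO$ be the
completed local ring of $O(\Sigma)$ at its character. We use the following
standard facts \cite{Go1}, \cite{LM}. The ring $\cO$ is a power series ring. The
representation $\rho_0$ lifts to a representation $\rho:\pi\to SL_2(\cO)$ with
$\tr\rho(x)=\tr x$. The derivative of $\rho$ identifies the tangent space with
$H^1(\Sigma;\slt)$, where the coefficients are twisted by $\mathrm{Ad}\,\rho_0$.

Using the trace form, we identify the cotangent space with $H_1(\Sigma;\slt)$.
It is spanned by the differentials $d\tr x$, which are the classes of the cycles
$x\otimes\rho_0(x)^0$. Hence, by (\ref{eq_goldman}), the Poisson bracket induces
on it twice the intersection pairing.

\subsection{Completions}

We call a $\Q[[h]]$-module \emph{complete} if it is the inverse limit of a
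sequence of modules of finite dimension over $\Q$.

\begin{lemm}\label{lemm_nakayama}
Let $f:P\to P'$ be a continuous homomorphism of complete modules. If $h$ acts
injectively on $P'$ and $f$ is bijective modulo $h$, then $f$ is bijective.
\end{lemm}

\begin{proof}
Each element of $P'$ can be written as $\sum_jh^jf(p_j)=f(\sum_jh^jp_j)$. If
$f(p)=0$, then $p=hp_1$ with $f(p_1)=0$. Repeating this, we get
$p\in\bigcap_jh^jP=0$.
\end{proof}

Let $\chi:\Sk(\Sigma)\to\Q$ be an algebra homomorphism with $\chi(h)=0$, and let
$\fn=\ker\chi$. We put $\hS_\chi(\Sigma)=\varprojlim\Sk(\Sigma)/\fn^n$, so that
$\hS(\Sigma)=\hS_\epsilon(\Sigma)$.

\begin{lemm}\label{lemm_flat}
The module $\hS_\chi(\Sigma)$ is complete, and $h$ acts injectively on it. Its
quotient by $h$ is the completed local ring of $O(\Sigma)$ at $\chi$.
\end{lemm}

\begin{proof}
Write $\Sk=\Sk(\Sigma)$. By freeness we have exact sequences
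\[
0\to\Sk/h^k\Sk\xrightarrow{\ h\ }\Sk/h^{k+1}\Sk\to O(\Sigma)\to0 .
\]
Since $O(\Sigma)$ is finitely generated, each $\Sk/h^k\Sk$ is Noetherian and each
$\Sk/\fn^n$ has finite dimension. The ideal $\fn$ is generated by the central
element $h$ and by finitely many elements which are central modulo $h$. An ideal
of a Noetherian ring which is generated by a centralizing sequence has the
Artin--Rees property \cite[\S4.2]{MR}. Hence the sequences remain exact after
$\fn$-adic completion. The transition maps in $k$ are surjective, so we may pass
to the limit over $k$. As $h\in\fn$, the first two terms both become
$\hS_\chi(\Sigma)$.
\end{proof}

\subsection{Weyl algebras}

Let $E$ be a finite dimensional $\Q$-vector space with an alternating form
$\omega$. The Weyl algebra $W(E)$ is generated over $\Q[h]$ by $E$, with the
relations $uv-vu=h\,\omega(u,v)$. It is graded by $\deg E=1$ and $\deg h=2$. We
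identify it with $\Sym(E)[h]$ as a module, by symmetrization. The
anti-automorphism which fixes $E$ and negates $h$ then becomes the substitution
$h\mapsto-h$.

We write $W_n$ for the part of degree $n$, $\hW$ for the completion by degree,
and $\hW_{\ge n}$ for its part of degree at least $n$. If $\omega$ is
non-degenerate, then $\Sym^2E$ is a Lie algebra isomorphic to $\fsp(E)$, and its
action by brackets is the natural action on $\Sym(E)[h]$.

The next lemma is the well-known quantum Darboux theorem; see, for example,
\cite{BK}.

\begin{lemm}\label{lemm_darboux}
Let $\cL=\hS_\chi(\Sigma)$. Assume that $\cL/h\cL$ is a power series ring, and that
the form $\omega$ induced by the Poisson bracket on its cotangent space $E$ is
non-degenerate. Then there is an isomorphism $\hW(E)\simeq\cL$ of topological
$\Q[[h]]$-algebras which induces the identity of $E$.
\end{lemm}

\begin{proof}
The formal Darboux theorem gives a linear lift $v\mapsto\tilde v$ of $E$ to $\cL$
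with $[\tilde u,\tilde v]\equiv\omega(u,v)$ modulo $h$. Suppose that
$[\tilde u,\tilde v]=\omega(u,v)+h^jc(u,v)$ with $j\ge1$. The operators
$\{\tilde v,\cdot\}$ are the constant vector fields in these coordinates, so the
Jacobi identity says that $c$ is a closed $2$-form modulo $h$. By the formal
Poincar\'e lemma, $c(u,v)\equiv\{\tilde u,f(v)\}-\{\tilde v,f(u)\}$ for some
linear map $f$. Replacing $\tilde v$ by $\tilde v-h^jf(v)$ increases $j$. In the
limit we obtain a continuous homomorphism $\hW(E)\to\cL$. It is bijective by
Lemma \ref{lemm_nakayama}.
\end{proof}

For a surface $\Sigma$ we put
\[
V(\Sigma)=H\otimes\slt,\qquad
\omega(x\otimes e,y\otimes f)=2(x\cdot y)\tr(ef).
\]
For $x\in H$, let $\ul x$ be the traceless matrix with entries in $V(\Sigma)$ such
that $\tr(e\,\ul x)=x\otimes e$ for all $e\in\slt$. For $x\in\pi$ we use its
homology class. Products of these matrices are always computed over
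$\Sym V(\Sigma)$.

Let $a_i,b_i$ be standard generators of $\pi_1(\Sigma_{g,1})$, with
$a_i\cdot b_i=1$. We put $V_g=V(\Sigma_{g,1})$, $W_g=W(V_g)$ and
\[
M=\sum_{i=1}^g\ul{a_i}\times\ul{b_i},\qquad
\mu(e)=\tfrac12\tr(eM)\in\Sym^2V_g\quad(e\in\slt).
\]
The definition of $\omega$ gives
\begin{equation}\label{eq_moment}
[\mu(e),x\otimes f]=x\otimes(e\times f).
\end{equation}
So $W_g^G$ is the centralizer of $\mu(\slt)$, and $J_g=(W_g\,\mu(\slt))^G$ is a
two-sided ideal of $W_g^G$. The elements $\tr(\ul x\,\ul y)$ span
$(\Sym^2V_g)^G$. This is the Lie algebra $\fsp(H)$, acting on the first factor of
$H\otimes\slt$.

Let $\cU$ be the $\Q[h]$-algebra generated by a copy of $\slt$ in degree $2$, in
which the commutator of $e$ and $f$ is $h(e\times f)$.

\begin{df}
We define a graded algebra $\cA(\Sigma)$, with tensor products over $\Q[h]$, by
\begin{gather*}
\cA(\Sigma_{g,b+1})=(W_g\otimes\cU^{\otimes b})^G,\\
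\cA(\Sigma_g)=W_g^G/J_g\quad(g\ne1),\qquad
\cA(\Sigma_1)=W(H)^{\mathrm{even}}.
\end{gather*}
The last algebra is the part of even degree in the Weyl algebra of the
intersection form.
\end{df}

\section{The calculations of $\Sk(\Sigma)/h\Sk(\Sigma)$}\label{sec_classical}

\subsection{Invariants and tableaux}

We define a graded ring $R=R(\Sigma)$ by
\[
R(\Sigma)=(\Sym V(\Sigma))^G\quad(\partial\Sigma\ne\emptyset),\qquad
R(\Sigma_g)=\bigl(\Sym V_g/(\mu(\slt))\bigr)^G .
\]
The group $G$ acts on $\slt$ as the special orthogonal group of the trace form.
By the first fundamental theorem \cite{We}, $R$ is generated by the scalar
products $\tr(\ul x\,\ul y)$ and the determinants $\tr(\ul x\,\ul y\,\ul z)$. A
product of two determinants is a polynomial in the scalar products. Therefore
\begin{equation}\label{eq_generation}
R_1=0,\qquad R_n=R_2R_{n-2}\quad(n\ge4).
\end{equation}

We call a partition $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$
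\emph{admissible} if its three parts have the same parity. Let
$\mathbb{S}_\lambda$ be the Schur functor. The space
$(\mathbb{S}_\lambda\slt)^G$ has dimension $1$ if $\lambda$ is admissible, and it
is zero otherwise \cite{GW}. The Cauchy formula
$\Sym(H\otimes\slt)=\bigoplus_\lambda\mathbb{S}_\lambda H\otimes
\mathbb{S}_\lambda\slt$ then gives
\begin{equation}\label{eq_cauchy}
R_n(\Sigma)=\bigoplus_{\lambda\text{ admissible},\ |\lambda|=n}H_\lambda,
\end{equation}
where $H_\lambda=\mathbb{S}_\lambda H$ if $\partial\Sigma\ne\emptyset$.

If $\Sigma=\Sigma_g$, put $\theta=\sum_ia_i\wedge b_i$. Then
$\mu(\slt)=\theta\otimes\wedge^2\slt$. So (\ref{eq_cauchy}) holds with
$H_\lambda$ equal to the quotient of $\mathbb{S}_\lambda H$ by the images of all
tensors in which $\theta$ is inserted. By Weyl's construction
\cite[\S17.3]{FH}, this is the irreducible $\fsp(H)$-module of highest weight
$\lambda$ if $\lambda$ has at most $g$ rows, and it is zero otherwise.

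We fix free generators $x_1,\dots,x_N$ of $\pi$ if $\partial\Sigma\neq\emptyset$.
If $\Sigma=\Sigma_g$, we put $N=2g$, $x_{2i-1}=a_i$ and $x_{2i}=b_i$.

\begin{df}
A tableau for $\Sigma$ is a semistandard tableau $T$ of admissible shape with
entries in $\{1,\dots,N\}$. If $\Sigma$ is closed, we also require that the entries
of the $r$-th row are at least $2r-1$.

The numbers of columns of length $2$ and of length $1$ are both even. We group
the columns of each of these lengths into adjacent pairs, and we assign factors
as follows:
\begin{align*}
\text{a column }(i,j,k)&\ \mapsto\ \ang{x_i,x_j,x_k},\\
\text{a pair }(i,j),(k,l)&\ \mapsto\
\ang{x_i,x_k}\ang{x_j,x_l}-\ang{x_i,x_l}\ang{x_j,x_k},\\
\text{a pair }(i),(j)&\ \mapsto\ \ang{x_i,x_j}.
\end{align*}
We denote by $\ang{T}\in\Sk(\Sigma)$ the product of the factors from left to
right. The empty tableau gives $1$.
\end{df}

Let $p_T\in R_{|T|}$ be given by the same rule, with $-\tr(\ul x\,\ul y)$ and
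$-\tr(\ul x\,\ul y\,\ul z)$ in place of $\ang{x,y}$ and $\ang{x,y,z}$. The next
lemma is a form of standard monomial theory; compare \cite{DP} and \cite{Be}.

\begin{lemm}\label{lemm_tableaux}
The elements $p_T$, where $T$ runs over the tableaux for $\Sigma$, form a basis of
$R(\Sigma)$.
\end{lemm}

\begin{proof}
Fix an admissible $\lambda$ with at most $N$ rows and with column lengths
$l_1,l_2,\dots$. The rule for $p_T$ defines a $GL(H)$-equivariant map
\[
\textstyle\bigotimes_j\wedge^{l_j}H\to\Sym(H\otimes\slt)^G .
\]
By Pieri's rule, the source is the sum of one copy of $\mathbb{S}_\lambda H$ and
of modules $\mathbb{S}_\nu H$ with $\nu<\lambda$ in the dominance order. The
highest weight vector, whose $r$-th row is filled with $r$, is sent to a product
of non-zero polynomials. Hence, modulo the summands with $\nu<\lambda$, the map
is a non-zero multiple of the projection onto $\mathbb{S}_\lambda H$. So it
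suffices to show that the tableaux for $\Sigma$ of shape $\lambda$ project to a
basis of $H_\lambda$. If $\partial\Sigma\ne\emptyset$, this is the usual basis of
a Schur module.

Let $\Sigma$ be closed. A semistandard tableau which violates the condition on
rows has a column which begins with $(1,2)$ or which equals $(i,3,4)$ with
$i\le2$. A tensor with a column divisible by $\theta$ vanishes in $H_\lambda$. So
in the first case we may replace $a_1\wedge b_1$ by $-\sum_{j>1}a_j\wedge b_j$.
In the second case we may replace $a_2\wedge b_2$ by
$-\sum_{j>2}a_j\wedge b_j$, because $x_i\wedge a_1\wedge b_1=0$. Both
replacements increase the sum of the entries. Rewriting the result in terms of
semistandard tableaux preserves that sum. The process therefore stops, and the
tableaux for $\Sigma$ span $H_\lambda$. Their number is $\dim H_\lambda$ by
King's theorem \cite{Ki}.
\end{proof}

\subsection{The order of vanishing}

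Let $\mathfrak{a}\subset\Q[\Hom(\pi,G)]$ be the maximal ideal of the trivial
representation, and put $O_n=O(\Sigma)\cap\mathfrak{a}^n$.

\begin{lemm}\label{lemm_classical}
\begin{enumerate}
\item We have $\bigoplus_nO_n/O_{n+1}=R(\Sigma)$. The reductions of $\ang{x,y}$
and $\ang{x,y,z}$ modulo $h$ lie in $O_2$ and $O_3$, and their classes are
$-\tr(\ul x\,\ul y)$ and $-\tr(\ul x\,\ul y\,\ul z)$.
\item The image of $F^n\Sk(\Sigma)$ in $O(\Sigma)$ is $O_n$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $\partial\Sigma\ne\emptyset$, the logarithms of the images of the $x_i$
identify the completed local ring at $\mathfrak a$ with $\Q[[V(\Sigma)]]$. For
$\Sigma_g$ we must divide $\Q[[V_g]]$ by the entries of the logarithm of the
surface relator. The existence of symplectic expansions \cite{Ma} means that
there is a substitution of Lie series, equal to the identity in degree one, which
turns this logarithm into $M$. The substitution defines a $G$-equivariant
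automorphism of $\Q[[V_g]]$. So the associated graded ring is
$\Sym V_g/(\mu(\slt))$; compare \cite{GM}.

In both cases the first claim follows, since taking $G$-invariants is exact. The
reduction of $\ang{x,y}$ is $-\tr((x-1)(y-1))$, and the matrix $x-1$ has linear
term $\ul x$. The same argument applies to $\ang{x,y,z}$.

(2) Let $\bar F^n$ be the image. We have $\bar F^1=\bar F^2=O_1=O_2$. By (1) and
(\ref{eq_generation}), we have $\bar F^n\subset O_n$, and $\bar F^n$ maps onto
$R_n$. Hence $O_n=\bar F^n+O_k$ for all $k\ge n$. The algebra
$\bigoplus_kO_k=(\bigoplus_k\mathfrak a^k)^G$ is finitely generated by Hilbert's
theorem, say in degrees at most $d$. Then $O_{dn}\subset(O_1)^n\subset\bar F^n$,
and (2) follows.
\end{proof}

In particular, $\hS(\Sigma)/h\hS(\Sigma)$ is the completion of $O(\Sigma)$ with
respect to the ideals $O_n$.

\section{A basis of $\Sk(\Sigma)/(\ker\epsilon)^n$}\label{sec_basis}

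\begin{thm}\label{thm_basis}
Let $\Sigma$ be a compact connected oriented surface, with or without boundary.
For every $n\ge0$, the elements
\[
h^k\ang{T}\qquad(k\ge0,\ \ T\text{ a tableau for }\Sigma,\ \ 2k+|T|<n)
\]
form a $\Q$-basis of $\Sk(\Sigma)/F^n\Sk(\Sigma)$. In particular, those with
$2k+|T|<2n$ form a basis of $\Sk(\Sigma)/(\ker\epsilon)^n$.
\end{thm}

This section contains the proof for $\partial\Sigma\neq\emptyset$, and the closed
case is completed in section \ref{sec_closed}. At the same time we obtain the
following.

\begin{thm}\label{thm_graded}
If $\partial\Sigma\ne\emptyset$, there is an isomorphism of graded
$\Q[h]$-algebras
\[
\bigoplus_nF^n\Sk(\Sigma)/F^{n+1}\Sk(\Sigma)\simeq W(V(\Sigma))^G
\]
which sends $\ang{x,y}$ to $-\tr(\ul x\,\ul y)$ and $\ang{x,y,z}$ to
$-\tr(\ul x\,\ul y\,\ul z)$.
\end{thm}

\subsection{The homomorphism $\iota:\Sk(\Sigma)\to\hW(E)$}\label{sub_iota}

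Let $\Sigma$ be a subsurface of a surface $\Sigma^+$ with one boundary component.
Glue a copy $\Gamma$ of $\Sigma_{2,1}$ to $\Sigma^+$ along the boundary, and call
the resulting closed surface $\Sigma'$. We take the base point on
$\partial\Gamma$. Let $\rho_0:\pi_1(\Sigma')\to SL_2(\Q)$ be trivial on
$\pi_1(\Sigma^+)$, and let it send the four standard generators of
$\pi_1(\Gamma)$ to $P,Q,Q,P$, where
\[
P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The two commutators cancel, so $\rho_0$ is well-defined. The image of
$\pi_1(\Gamma)$ spans all $2\times2$ matrices. Hence $\rho_0$ and its restriction
to $\Gamma$ are absolutely irreducible. Let $\chi$ be the character of $\rho_0$,
and let $\rho$ be a lift as in subsection \ref{sub_character}.

The cotangent space at $\chi$ is $E=H_1(\Sigma';\slt)$, and its form $\omega$ is
non-degenerate by Poincar\'e duality. Let $U\subset E$ be the image of
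$H_1(\Gamma;\slt)$. The coefficients are trivial on $\Sigma^+$, so
$H_1(\Sigma^+;\slt)=V(\Sigma^+)$, and
$H_0(\partial\Gamma;\slt)\to H_0(\Sigma^+;\slt)$ is injective. By the
Mayer--Vietoris sequence, $E$ is spanned by $U$ and the image of $V(\Sigma^+)$.
These two subspaces are orthogonal, because their cycles can be made disjoint.
The map $V(\Sigma^+)\to E$ preserves $\omega$, which is non-degenerate on
$V(\Sigma^+)$. Thus we have an orthogonal sum of symplectic spaces
\[
E=V(\Sigma^+)\oplus U .
\]

We identify $\hS_\chi(\Sigma')$ with $\hW=\hW(E)$ by Lemmas \ref{lemm_flat} and
\ref{lemm_darboux}. The inclusion of $\Sigma$ induces an algebra homomorphism
\[
\iota:\Sk(\Sigma)\to\hW.
\]
It extends continuously to $\hS(\Sigma)$, because $\chi$ restricts to $\epsilon$.

For $x\in\pi_1(\Sigma^+)$ and $e\in\slt$, the differential of $\tr(e\log\rho(x))$
takes the value $\tr(e\,u(x))$ on a cocycle $u$. So it is the class of
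$x\otimes e$. In other words, over $\hW/h\hW=\Q[[E]]$ we have
\begin{equation}\label{eq_log}
\log\rho(x)=\ul x+(\text{terms of degree}\ge2)\qquad(x\in\pi_1(\Sigma^+)).
\end{equation}
Modulo $h$, the map $\iota$ is evaluation at $\rho$. Hence it sends an element of
$O_n$ with class $r\in R_n(\Sigma)$ to a series of order at least $n$, whose term
of degree $n$ is the image of $r$ under $\Sym V(\Sigma)\to\Sym E$.

\begin{lemm}\label{lemm_symbol}
We have $\iota(F^n\Sk(\Sigma))\subset\hW_{\ge n}$ for all $n$. Moreover,
\[
\iota\ang{x,y}\in-\tr(\ul x\,\ul y)+\hW_{\ge3},\qquad
\iota\ang{x,y,z}\in-\tr(\ul x\,\ul y\,\ul z)+\hW_{\ge4}.
\]
\end{lemm}

\begin{proof}
Since $O_1=O_2$ and $\deg h=2$, we have $\iota(\ker\epsilon)\subset\hW_{\ge2}$.

The anti-automorphism $\tau$ of $\Sk(\Sigma')$ extends to $\hW$ and commutes with
$\iota$. As $E$ generates $W(E)$ over $\Q$, the ideals $\hW_{\ge n}$ are the powers
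of the maximal ideal, so $\tau$ preserves them. The induced anti-automorphism of
the graded algebra $W(E)$ fixes $E$ and negates $h$. It is therefore the
substitution $h\mapsto-h$ in $\Sym(E)[h]$. By (\ref{eq_mirror}), $\tau$ fixes
$\iota\ang{x,y}$ and $\iota\ang{x,y,z}$ modulo $\hW_{\ge4}$.

By Lemma \ref{lemm_classical}, the terms of degree $2$ of these two elements are
$-\tr(\ul x\,\ul y)+ch$ and $c'h$, with $c,c'\in\Q$. They are invariant under
$h\mapsto-h$, so $c=c'=0$. Now $\iota\ang{x,y,z}\in\hW_{\ge3}$, and its term of
degree $3$ is $-\tr(\ul x\,\ul y\,\ul z)+hv$ with $v\in E$. The same invariance
gives $v=0$. The first claim now follows from the definition of $F^n$.
\end{proof}

\subsection{The filtration and $\iota$}

Assume that $\partial\Sigma\ne\emptyset$. We form $\Sigma^+$ by attaching bands to
$\Sigma$, each joining two different boundary components, until the boundary is
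connected. Then $V(\Sigma)\to E$ is injective.

\begin{prop}\label{prop_preimage}
For this choice of $\Sigma^+$, we have $\iota^{-1}(\hW_{\ge n})=F^n\Sk(\Sigma)$
for all $n$.
\end{prop}

\begin{proof}
One inclusion is Lemma \ref{lemm_symbol}. We prove the other by induction on $n$,
the case $n\le0$ being trivial. Let $\iota(s)\in\hW_{\ge n}$. Since
$R(\Sigma)\to\Sym E$ is injective, the reduction of $s$ lies in $O_n$. By Lemma
\ref{lemm_classical} (2), we can write $s=f+hs'$ with $f\in F^n$. Then
$h\iota(s')\in\hW_{\ge n}$, so $\iota(s')\in\hW_{\ge n-2}$. By induction
$s'\in F^{n-2}$, and hence $s\in F^n+hF^{n-2}=F^n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_basis} and \ref{thm_graded} for
$\partial\Sigma\ne\emptyset$]
Proposition \ref{prop_preimage} implies (\ref{eq_strict}). It also recovers the
inclusion $F^mF^n\subset F^{m+n}$ of \cite{T2}, so that $\ang{T}\in F^{|T|}$. By
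(\ref{eq_strict}) and Lemma \ref{lemm_classical}, the sequence
\begin{equation}\label{eq_exact}
0\to F^{n-2}/F^{n-1}\xrightarrow{\ h\ }F^n/F^{n+1}\to R_n(\Sigma)\to0
\end{equation}
is exact. Its last map sends $\ang{T}$ to $p_T$ when $|T|=n$. By Lemma
\ref{lemm_tableaux} and induction on $n$, the elements $h^k\ang{T}$ with
$2k+|T|=n$ form a basis of $F^n/F^{n+1}$. Theorem \ref{thm_basis} follows.

By Proposition \ref{prop_preimage}, $\iota$ embeds $\bigoplus_nF^n/F^{n+1}$ in
$W(E)$. By the basis just found and Lemma \ref{lemm_symbol}, the image is the
subalgebra generated by $h$ and the elements $\tr(\ul x\,\ul y)$ and
$\tr(\ul x\,\ul y\,\ul z)$. These elements lie in $W(V(\Sigma))^G$ and generate it
modulo $h$. By induction on the degree, the image is $W(V(\Sigma))^G$.
\end{proof}

\section{The completed skein algebra}\label{sec_formal}

Let $\widehat{\cA}(\Sigma)$ be the completion of $\cA(\Sigma)$ by degree, and let
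$\cA(\Sigma)_+$ be the ideal of $\cA(\Sigma)$ spanned by the elements of positive
degree.

\begin{thm}\label{thm_formal}
For every compact connected oriented surface $\Sigma$, there is an isomorphism of
topological $\Q[[h]]$-algebras $\hS(\Sigma)\simeq\widehat{\cA}(\Sigma)$.
Consequently, for all $n$ there are algebra isomorphisms
\[
\Sk(\Sigma)/(\ker\epsilon)^n\simeq\cA(\Sigma)/(\cA(\Sigma)_+)^n.
\]
If $\Sigma$ has at most one boundary component, the isomorphism can be chosen to
carry the closure of $F^n\Sk(\Sigma)$ onto the part of degree at least $n$, for
all $n$.
\end{thm}

The second claim follows from the first on dividing by the closure of the $n$-th
power of the maximal ideal, since $\cA(\Sigma)$ is finitely generated. In this
section we prove the theorem for $\partial\Sigma\ne\emptyset$.

\subsection{A conjugation lemma}

For a subspace $Z\subset\hW(E)$, let $\gr_nZ\subset W_n$ be the space of terms of
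degree $n$ of the elements of $Z\cap\hW_{\ge n}$. The following lemma adapts the
classical proof of the Levi--Malcev theorem.

\begin{lemm}\label{lemm_levi}
Let $Z\subset\hW(E)$ be a closed subspace with $[Z,Z]\subset Z$. Let
$\fs\subset\Sym^2E$ be a semisimple Lie subalgebra contained in $\gr_2Z$. Then
there is a continuous $\Q[[h]]$-algebra automorphism $\varphi$ of $\hW(E)$ such
that $\fs\subset\varphi(Z)$ and such that $\varphi$ induces the identity of the
associated graded algebra.
\end{lemm}

\begin{proof}
Suppose that $\fs\subset Z+\hW_{\ge n}$ for some $n\ge3$. This holds for $n=3$ by
assumption. Choose a linear map $\ell:\fs\to Z$ with
$\ell(s)\in s+c(s)+\hW_{\ge n+1}$, where $c(s)\in W_n$. The bracket has degree
$-2$, and $2n-2>n$. So $[\ell(s),\ell(t)]-\ell([s,t])$ lies in
$Z\cap\hW_{\ge n}$, and its term of degree $n$ is
\[
[s,c(t)]-[t,c(s)]-c([s,t]).
\]
Bracketing with $\ell(s)$ shows that $\gr_nZ$ is an $\fs$-submodule of $W_n$. Thus
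$c$ is a $1$-cocycle with values in the finite dimensional module $W_n/\gr_nZ$.
By Whitehead's lemma, there is $w\in W_n$ with $c(s)-[s,w]\in\gr_nZ$ for all $s$.
Hence $s+[s,w]\in Z+\hW_{\ge n+1}$.

The automorphism $\varphi_n=\exp([w,\cdot])$ sends $s+[s,w]$ to $s$ modulo
$\hW_{\ge n+1}$. So $\fs\subset\varphi_n(Z)+\hW_{\ge n+1}$, and we repeat the
argument with $\varphi_n(Z)$ in place of $Z$. Since $\varphi_n-\mathrm{id}$ raises
degrees by at least $n-2$, the composite $\varphi=\cdots\varphi_4\varphi_3$
converges. We have $\varphi^{-1}(\fs)\subset Z+\hW_{\ge n}$ for every $n$. As $Z$
is closed, the lemma follows.
\end{proof}

\subsection{The centralizer of $\Sk(\Sigma)$}

Let $\Sigma=\Sigma_{g,b+1}$. We apply subsection \ref{sub_iota} with a different
$\Sigma^+$, obtained by gluing one-holed tori $\Theta_1,\dots,\Theta_b$ to $b$ of
the boundary components. The case of a disk is trivial, so we assume $g+b>0$. We
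have an orthogonal sum
\[
E=V_g\oplus V(\Theta_1)\oplus\dots\oplus V(\Theta_b)\oplus U .
\]
Let $M^+,\mu^+$ and $M_j,\mu_j$ denote $M,\mu$ for $\Sigma^+$ and for $\Theta_j$.
Put $\fs_j=(\Sym^2V(\Theta_j))^G\simeq\fsp(H_1(\Theta_j;\Q))$ and
\[
\fs=\mu^+(\slt)\oplus\fs_1\oplus\dots\oplus\fs_b\oplus\Sym^2U\subset\Sym^2E .
\]
The summands commute with each other, so $\fs$ is semisimple. Let $Z$ be the
centralizer of $\iota(\Sk(\Sigma))$ in $\hW$. It is a closed subalgebra containing
$h$, and $[Z,Z]\subset Z$ because $h$ is not a zero divisor.

\begin{lemm}\label{lemm_centralizer}
We have $\fs\subset\gr_2Z$.
\end{lemm}

\begin{proof}
The images of $\Sk(\Gamma)$ and $\Sk(\Theta_j)$ lie in $Z$. Lemma
\ref{lemm_symbol}, applied to $\Theta_j$, gives $\fs_j\subset\gr_2Z$.

By subsection \ref{sub_character}, applied to $\Gamma$, the differentials of the
traces of loops in $\Gamma$ span $U$. So $U\subset\gr_1Z$. Taking symmetrized
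products, we get $\Sym^2U\subset\gr_2Z$.

Let $\delta$ be the boundary loop of $\Sigma^+$, written as the product of the
commutators of the standard generators. By (\ref{eq_log}), $\rho(\delta)=1+M^+$ up
to terms of degree at least $3$. For $\gamma\in\pi_1(\Gamma)$ we therefore have
\[
\tr(\delta\gamma)-\tr\gamma=\tr(M^+\rho_0(\gamma))+(\text{terms of degree}\ge3).
\]
The left hand side is the reduction of an element of $\Sk(\Gamma)$. Subtracting a
rational multiple of $h$ from that element, we get
$\tr(M^+\rho_0(\gamma))\in\gr_2Z$. The matrices $\rho_0(\gamma)$ span all
matrices, so $\mu^+(\slt)\subset\gr_2Z$.
\end{proof}

\begin{lemm}\label{lemm_invariants}
The centralizer $W(E)^{\fs}$ of $\fs$ is isomorphic to $\cA(\Sigma)$, with the
$j$-th copy of $\cU$ embedded by $\mu_j$.
\end{lemm}

\begin{proof}
The algebra $W(E)$ is the tensor product of the Weyl algebras of the summands of
$E$. The invariants of $\fsp(U)$ in $W(U)$ are $\Q[h]$.

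As an $\fs_j$-module, $V(\Theta_j)$ consists of three copies of the standard
plane. The invariants of three vectors in a plane form a polynomial ring in their
three determinants \cite{We}, and these determinants span $\mu_j(\slt)$. So the
graded homomorphism $\mu_j:\cU\to W(V(\Theta_j))^{\fs_j}$ is bijective modulo
$h$. Both sides are free over $\Q[h]$, so it is bijective.

Finally, by (\ref{eq_moment}), the invariants of $\mu^+(\slt)$ in
$W_g\otimes\cU^{\otimes b}$ are those of the diagonal action of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formal} for $\partial\Sigma\ne\emptyset$]
By Lemma \ref{lemm_centralizer}, we can take $\varphi$ as in Lemma
\ref{lemm_levi}. The image of $\varphi\iota$ commutes with $\fs$, so we obtain a
continuous homomorphism
\[
\varphi\iota:\hS(\Sigma)\to\hW(E)^{\fs}=\widehat{\cA}(\Sigma).
\]
By Lemma \ref{lemm_nakayama}, it suffices to show that it is bijective modulo $h$.

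Take free generators $a_i,b_i,c_j$ of $\pi$, where $c_j$ goes around
$\partial\Theta_j$. Modulo $h$, the source is the ring of $G$-invariant power
series in the logarithms of these generators. We give weight $1$ to the
logarithms of $a_i,b_i$ and weight $2$ to those of the $c_j$. In $\Sigma^+$, the
loop $c_j^{\pm1}$ is conjugate to the commutator of the generators of $\Theta_j$.
By (\ref{eq_log}), $\log\rho(c_j)=\pm M_j$ up to terms of degree at least $3$.
The automorphism $\varphi$ does not change lowest terms. Hence an invariant $f$ of
weight $n$ is sent to
\[
f(\ul{a_1},\ul{b_1},\dots,\ul{a_g},\ul{b_g},\pm M_1,\dots,\pm M_b)
+(\text{terms of degree}>n).
\]
By Lemma \ref{lemm_invariants}, the first term defines a bijection from the
invariants of weight $n$ onto the part of degree $n$ of
$\cA(\Sigma)/h\cA(\Sigma)$. Both rings are complete for these filtrations, so
$\varphi\iota$ is bijective modulo $h$.

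If $b=0$, then $\Sigma^+=\Sigma$, and the claim on $F^n$ follows from Proposition
\ref{prop_preimage}. In this case $\varphi\iota$ induces the isomorphism of
Theorem \ref{thm_graded}.
\end{proof}

\section{Closed surfaces}\label{sec_closed}

In this section $\Sigma=\Sigma_g$. Theorems \ref{thm_basis} and \ref{thm_formal}
are trivial for the sphere. We prove Theorem \ref{thm_formal} for $g\ge2$ and for
$g=1$, and then we deduce Theorem \ref{thm_basis}.

\subsection{The ideal $J_g$}

Let $g\ge2$. Let $\{e_r\}$ and $\{e^r\}$ be bases of $\slt$ which are dual for the
trace form. We define $\fsp(H)$-equivariant maps $\alpha:H\to J_g$ and
$\beta:\wedge^2H\to J_g$ by
\[
\alpha(x)=\sum_r(x\otimes e_r)\,\mu(e^r),\qquad
\beta(x\wedge y)=\sum_r\tr\bigl(e_r(\ul x\times\ul y)\bigr)\,\mu(e^r),
\]
where the multiplication by $\mu(e^r)$ takes place in $W_g$. Their values have
degrees $3$ and $4$. Recall that $\theta=\sum_ia_i\wedge b_i$.

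\begin{lemm}\label{lemm_ideal}
\begin{enumerate}
\item The images of $\alpha$ and $\beta$ generate $J_g$ as a left ideal of $W_g^G$.
\item We have $\sum_i[\alpha(a_i),\alpha(b_i)]=(g-1)\beta(\theta)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The ideal $J_g$ is the image of $(W_g\otimes\slt)^G$ under
$w\otimes e\mapsto w\mu(e)$. Apply the first fundamental theorem to the invariants
which are linear in one extra vector. It shows that $(\Sym V_g\otimes\slt)^G$ is
generated over $(\Sym V_g)^G$ by the elements $\ul x$ and $\ul x\times\ul y$. By
induction on the degree, the same elements generate $(W_g\otimes\slt)^G$ over
$W_g^G$.

(2) For $s\in W_g^G$ we have $[w\mu(e),s]=[w,s]\mu(e)$. So the left hand side of
(2) lies in $J_g$. It has degree $4$ and is $\fsp(H)$-invariant. As $W_g^G$
vanishes in degree $1$, part (1) shows that it lies in $\beta(\wedge^2H)$. It is
therefore a rational multiple of $\beta(\theta)$. Since
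$\beta(\theta)\equiv\frac12\tr M^2$ is non-zero modulo $h$, we can find the factor
by computing modulo $h$. Using (\ref{eq_moment}) and $\sum_r\mu(e^r)e_r=M/2$, we
get
\begin{align*}
\{\alpha(x),\alpha(y)\}
&=\sum_r\mu(e^r)\{x\otimes e_r,\alpha(y)\}\\
&=\tfrac12(x\cdot y)\tr M^2-\tfrac12\tr\bigl(\ul x\,(\ul y\times M)\bigr)
=(x\cdot y)\beta(\theta)-\beta(x\wedge y).
\end{align*}
Summing over $(x,y)=(a_i,b_i)$ gives the factor $g-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formal} for $\Sigma_g$, $g\ge2$]
Section \ref{sec_formal} gives a continuous surjection
\[
p:\hW_g^G\simeq\hS(\Sigma_{g,1})\to\hS(\Sigma_g).
\]
It maps the part of degree at least $n$ onto the closure of $F^n$. Modulo $h$, it
induces the quotient map $R(\Sigma_{g,1})\to R(\Sigma_g)$ on the associated graded
rings.

Let $s\in\fsp(H)=(\Sym^2V_g)^G$ act on $\hS(\Sigma_g)$ by $[p(s),\cdot]$. Then $p$
is equivariant. By Lemmas \ref{lemm_flat} and \ref{lemm_classical}, each
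quotient $h^j\hS(\Sigma_g)/h^{j+1}\hS(\Sigma_g)$ has a separated filtration by
submodules whose graded pieces are the modules $R_n(\Sigma_g)$. The $h$-adic
filtration is separated as well. So every irreducible submodule of
$\hS(\Sigma_g)$ embeds in some $R_n(\Sigma_g)$. By (\ref{eq_cauchy}), its highest
weight is admissible.

Write $\wedge^2H=\wedge^2_0H\oplus\Q\theta$. The irreducible modules $H$ and
$\wedge^2_0H$ correspond to the partitions $(1,0,0)$ and $(1,1,0)$, which are not
admissible. Hence $p$ kills $\alpha(H)$ and $\beta(\wedge^2_0H)$. By Lemma
\ref{lemm_ideal} (2), it also kills $\beta(\theta)$. By Lemma \ref{lemm_ideal}
(1), it kills $J_g$.

Thus $p$ induces a map $\widehat{\cA}(\Sigma_g)\to\hS(\Sigma_g)$. We have
$\cA(\Sigma_g)/h\cA(\Sigma_g)=R(\Sigma_g)$, because taking invariants is exact. So
modulo $h$ this map induces the identity of the graded ring $R(\Sigma_g)$, and it
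is bijective modulo $h$. By Lemmas \ref{lemm_nakayama} and \ref{lemm_flat}, it is
an isomorphism. The claim on $F^n$ is inherited from $p$.
\end{proof}

\subsection{The torus}

\begin{proof}[Proof of Theorem \ref{thm_formal} for $\Sigma_1$]
Suppose that $x\in H_1(\Sigma_1;\Z)$ is $d$ times a primitive class, where $d>0$.
Let $c_x$ be the $d$-th Chebyshev polynomial of the first kind, normalized to be
monic, evaluated at the corresponding simple closed curve. Put $c_0=2$. Frohman
and Gelca \cite{FG} proved that $1$ and the elements $c_x=c_{-x}$ with $x\ne0$
form a basis of $\Sk(\Sigma_1)$, and that
\[
c_xc_y=A^{x\cdot y}c_{x+y}+A^{-x\cdot y}c_{x-y}.
\]
Put $c'_x=(-1)^dc_x$ and $c'_0=2$. The parity of $d$ is a quadratic refinement of
the intersection form modulo $2$. So the $c'_x$ satisfy the same formula with
$-A$ in place of $A$.

Let $u=2\log(-A)/h\in1+h\Q[[h]]$. For $x=ka_1+lb_1$ put
$\tilde x=kua_1+lb_1\in\hW(H)$. Then
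$e^{\tilde x}e^{\tilde y}=(-A)^{x\cdot y}e^{\tilde x+\tilde y}$. Hence
$c'_x\mapsto e^{\tilde x}+e^{-\tilde x}$ defines a continuous homomorphism
$\hS(\Sigma_1)\to\widehat{\cA}(\Sigma_1)$.

Modulo $h$, this is the restriction to diagonal representations. On the associated
graded rings it sends $\tr(\ul x\,\ul y)$ to $2xy$, so it maps $R(\Sigma_1)$ onto
$\bigoplus_k\Sym^{2k}H$. By (\ref{eq_cauchy}), these two rings have the same
dimension in each degree. By Lemma \ref{lemm_nakayama}, the homomorphism is an
isomorphism.

The $n$-th power of $\cA(\Sigma_1)_+$ is the part of degree at least $2n$. Modulo
$(\ker\epsilon)^2$, the map $(x,y,z)\mapsto\ang{x,y,z}$ factors through
$\wedge^3H$ \cite[\S3.3]{T2}, which is zero here. So
$F^{2n-1}=F^{2n}=(\ker\epsilon)^n$, and the claim on $F^n$ follows.
\end{proof}

\subsection{The basis and the completion}

\begin{proof}[Proof of Theorem \ref{thm_basis} for closed surfaces]
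By Theorem \ref{thm_formal}, $F^n\Sk(\Sigma_g)$ is the preimage of the part of
degree at least $n$ in $\widehat{\cA}(\Sigma_g)$. In that algebra $h$ is
homogeneous of degree $2$, and it is not a zero divisor by Lemma \ref{lemm_flat}.
Hence (\ref{eq_strict}) holds and $F^mF^n\subset F^{m+n}$. So the sequence
(\ref{eq_exact}) is exact, and Lemma \ref{lemm_tableaux} gives the basis as in
section \ref{sec_basis}.
\end{proof}

\begin{cor}\label{cor_graded}
For every surface $\Sigma$ and every $n\ge0$, there is an isomorphism of modules
over the mapping class group
\[
F^n\Sk(\Sigma)/F^{n+1}\Sk(\Sigma)\simeq
\bigoplus_{k\ge0}\ \bigoplus_{\lambda\text{ admissible},\ |\lambda|=n-2k}
H_\lambda .
\]
\end{cor}

\begin{proof}
Suppose that $\partial\Sigma\ne\emptyset$. The isomorphism of Theorem
\ref{thm_graded} is equivariant on generators, and $W(V(\Sigma))^G=R(\Sigma)[h]$
as a module. So the claim follows from (\ref{eq_cauchy}). For $\Sigma_g$, the
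module $F^n/F^{n+1}$ is a quotient of the one for $\Sigma_{g,1}$, which is
semisimple. Hence (\ref{eq_exact}) splits.
\end{proof}

\begin{cor}\label{cor_hausdorff}
The natural map $\Sk(\Sigma_g)\to\hS(\Sigma_g)$ is injective.
\end{cor}

\begin{proof}
By freeness, a non-zero element has the form $h^ks$, where $s$ has non-zero image
in $O(\Sigma_g)$. The ring $O(\Sigma_g)$ is a domain \cite{PS2}, so it injects
into its completion by Krull's intersection theorem. Hence $s\ne0$ in
$\hS(\Sigma_g)$. By Lemma \ref{lemm_flat}, $h^ks\neq0$ there as well.
\end{proof}

\section{The Torelli group of a closed surface}

Let $g\ge3$, and let $\cI(\Sigma)$ be the Torelli group of $\Sigma=\Sigma_{g,1}$
or $\Sigma_g$. The bracket has degree $-2$. So the Baker--Campbell--Hausdorff
series $\mathrm{bch}$ makes the closure $F^3\hS(\Sigma)$ of $F^3\Sk(\Sigma)$ into
a group. For a simple closed curve $c$, let $t_c$ be the Dehn twist along $c$, and
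put
\[
L(c)=\frac{h}{4\log(-A)}\Bigl(\mathrm{arccosh}\bigl(-\tfrac c2\bigr)\Bigr)^2
-h\log(-A)\in\hS(\Sigma).
\]
Tsuji \cite{T3} constructed a homomorphism
$\zeta:\cI(\Sigma_{g,1})\to(F^3\hS(\Sigma_{g,1}),\mathrm{bch})$ with the following
properties. It sends $t_c$ to $L(c)$ if $c$ is separating. It sends
$t_ct_{c'}^{-1}$ to $L(c)-L(c')$ if $\{c,c'\}$ is a bounding pair. Each
$\xi\in\cI(\Sigma_{g,1})$ acts on $\hS(\Sigma_{g,1})$ as
$\exp([\zeta(\xi),\cdot])$.

\begin{thm}\label{thm_torelli}
For $g\ge3$, the map $\zeta$ induces an injective group homomorphism
$\bar\zeta:\cI(\Sigma_g)\to(F^3\hS(\Sigma_g),\mathrm{bch})$.
\end{thm}

\begin{proof}
By the Birman exact sequence \cite{FM}, the map
$\cI(\Sigma_{g,1})\to\cI(\Sigma_g)$ is onto. Its kernel is generated by the twist
along the boundary and by the bounding pair maps $t_ct_{c'}^{-1}$ for which $c$
and $c'$ are isotopic in $\Sigma_g$. For such a pair we have $L(c)=L(c')$ in
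$\hS(\Sigma_g)$. The boundary curve becomes $-A^2-A^{-2}$ in $\Sk(\Sigma_g)$, and
$L$ vanishes at this value. So $\bar\zeta$ is well-defined, and each
$\xi\in\cI(\Sigma_g)$ acts on $\hS(\Sigma_g)$ as $\exp([\bar\zeta(\xi),\cdot])$.

Suppose that $\bar\zeta(\xi)=0$. By Corollary \ref{cor_hausdorff}, $\xi$ acts
trivially on $\Sk(\Sigma_g)$. The multicurves form a basis, so $\xi$ fixes the
isotopy class of every simple closed curve. Thus $\xi$ commutes with all Dehn
twists and is central in the mapping class group. This center is trivial for
$g\ge3$ \cite{FM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef,
\emph{The Goldman--Turaev Lie bialgebra and the Kashiwara--Vergne problem in
higher genera}, arXiv:1804.09566.

\bibitem{Be} A. Berele, \emph{Construction of Sp-modules by tableaux},
Linear and Multilinear Algebra 19 (1986).

\bibitem{BK} R. Bezrukavnikov and D. Kaledin,
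\emph{Fedosov quantization in algebraic context}, Mosc. Math. J. 4 (2004).

\bibitem{Bu} D. Bullock, \emph{Rings of $SL_2(\mathbb{C})$-characters and the
Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).

\bibitem{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska,
\emph{Understanding the Kauffman bracket skein module},
J. Knot Theory Ramifications 8 (1999).

\bibitem{DP} C. De Concini and C. Procesi,
\emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups},
Princeton University Press, 2012.

\bibitem{FG} C. Frohman and R. Gelca,
\emph{Skein modules and the noncommutative torus},
Trans. Amer. Math. Soc. 352 (2000).

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory},
Springer, 1991.

\bibitem{Go1} W. M. Goldman,
\emph{The symplectic nature of fundamental groups of surfaces},
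Adv. Math. 54 (1984).

\bibitem{Go2} W. M. Goldman, \emph{Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds},
Publ. Math. IH\'ES 67 (1988).

\bibitem{GW} R. Goodman and N. R. Wallach,
\emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{HS1} E. Hatakenaka and T. Satoh, \emph{On the graded quotients of the
ring of Fricke characters of a free group}, arXiv:1206.1500.

\bibitem{HS2} E. Hatakenaka and T. Satoh,
\emph{On the rings of Fricke characters of free abelian groups}, arXiv:1401.6268.

\bibitem{KT} H. Karuo and S. Tsuji, \emph{Quantized necklace Lie algebras, graded
quotients of HOMFLYPT skein algebras, and formality for genus $0$ surfaces},
arXiv:2611.38603.

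\bibitem{KK} N. Kawazumi and Y. Kuno, \emph{The logarithms of Dehn twists},
Quantum Topol. 5 (2014).

\bibitem{Ki} R. C. King, \emph{Weight multiplicities for the classical groups},
Lecture Notes in Physics 50, Springer, 1976.

\bibitem{LM} A. Lubotzky and A. R. Magid, \emph{Varieties of representations of
finitely generated groups}, Mem. Amer. Math. Soc. 58 (1985).

\bibitem{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the
tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012).

\bibitem{MR} J. C. McConnell and J. C. Robson,
\emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

\bibitem{Pr} J. H. Przytycki,
\emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. 16 (1999).

\bibitem{PS1} J. H. Przytycki and A. S. Sikora, \emph{On skein algebras and
$Sl_2(\mathbb{C})$-character varieties}, Topology 39 (2000).

\bibitem{PS2} J. H. Przytycki and A. S. Sikora, \emph{Skein algebras of surfaces},
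Trans. Amer. Math. Soc. 371 (2019).

\bibitem{T1} S. Tsuji, \emph{Dehn twists on Kauffman bracket skein algebras},
Kodai Math. J. 41 (2018); arXiv:1510.05139.

\bibitem{T2} S. Tsuji, \emph{The quotient of a Kauffman bracket skein algebra by
the square of an augmentation ideal}, arXiv:1606.01096.

\bibitem{T3} S. Tsuji, \emph{The Torelli group and the Kauffman bracket skein
module}, Math. Proc. Cambridge Philos. Soc., published online 2017;
arXiv:1606.01114.

\bibitem{We} H. Weyl, \emph{The Classical Groups},
Princeton University Press, 1939.

\end{thebibliography}

\end{document}
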